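\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\title{Preperiodicity graphs with a rational critical $3$-cycle:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vishkautsan's theorem that, under two conjectures, quadratic rational functions over $\Q$ with a rational critical point of period $3$ have exactly six possible preperiodicity graphs and at most eleven rational preperiodic points. The hypotheses are unchanged. The machine computations on Jacobians in the original proof are replaced by congruences for units modulo $2$ and $4$, a two-term $2$-adic expansion, and an inequality for a sequence of integers.
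\end{abstract}

\section{Introduction}

This article gives a simpler proof of the classification in \cite{V}, in which every calculation can be checked by hand.

A point is \emph{preperiodic} for a rational function $\phi$ if its forward orbit is finite. For $\phi\in\Q(x)$, the rational preperiodic points and the arrows $P\to\phi(P)$ form the \emph{preperiodicity graph} of $\phi$. A cycle is \emph{critical} if it passes through a critical point.

Morton and Silverman \cite{MS} conjectured that the size of this graph is bounded in terms of $\deg\phi\ge2$. Assuming that long rational cycles do not occur, Poonen \cite{P} listed the graphs of quadratic polynomials, and Canci and Vishkautsan \cite{CV} listed those of quadratic functions with a rational critical $2$-cycle. The result for critical $3$-cycles rests on two hypotheses.

\begin{conjecture}\label{c1}
If a quadratic function over $\Q$ has a rational critical $3$-cycle, then each of its other rational cycles has length $1$ or $2$.
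\end{conjecture}

\begin{conjecture}\label{c2}
Every rational solution of
\begin{multline}\label{g6}
u^5v^2+2u^4v^3-u^4v^2-u^4v+u^3v^4-4u^3v^2+u^3\\
+u^2v^4-4u^2v^3+3u^2v-2uv^3+4uv^2-u+v^2-v=0
\end{multline}
has $u\in\{0,1,-1\}$.
\end{conjecture}

The version of Conjecture~\ref{c2} in \cite{V} lists the solutions and also specifies a Mordell--Weil rank. Stoll derives it there from standard conjectures on $L$-series. We need only the consequence just stated.

\begin{theorem}[Vishkautsan]\label{main}
Assume Conjectures \ref{c1} and \ref{c2}. The preperiodicity graphs of quadratic functions over $\Q$ with a rational critical $3$-cycle are precisely the six graphs of Table~\ref{graphs}. In particular, such a function has at most eleven rational preperiodic points.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The six graphs. Each contains the cycle $\infty\to0\to1\to\infty$. The last column gives an $r$ for which $r/((x-1)(x-r))$ has that graph.}\label{graphs}
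\medskip
\begin{tabular}{|c|l|c|c|}\hline
ID & Graph & Points & $r$\\ \hline\hline
R3P0 & the cycle, and one more point mapping into it & 4 & $1$\\
R3P1 & the cycle, $r\to\infty$ and $1+r\to1$ & 5 & $-2$\\
R3P2 & R3P1, a fixed point and its other preimage & 7 & $-1/6$\\
R3P3 & R3P1 and two preimages of $r$ & 7 & $5/2$\\
R3P4 & R3P1 and $t\to 1+t\leftrightarrow 1-1/t\leftarrow -1/t$ & 9 & $3/2$\\
R3P5 & R3P4 and two preimages of $t$ & 11 & $5/6$\\ \hline
\end{tabular}
\end{table}

The proof in \cite{V} excludes nine configurations. Three lead to elliptic curves of rank $0$, and one leads to \eqref{g6}. We take this outline, the labels and the examples from \cite{V}. The difficulty lies in the other five configurations. For these, \cite{V} uses \textsc{Magma} to find the ranks of five Jacobians, to study their torsion, and twice to run Chabauty's method with the Mordell--Weil sieve. We make the following changes.

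\begin{itemize}
\item One lemma bounds four of the ranks. To apply it we reduce a few visible units modulo $2$ or $4$; neither fundamental units nor local Selmer images have to be computed. Three of the curves are then settled by reduction modulo $2$.
\item On the fourth curve, two known points lie in one $2$-adic disc. Two terms of a power series then suffice for Chabauty's method, and no sieve is needed.
\item The fifth Jacobian is not needed at all. Its configuration would give two points of nearly equal height on an elliptic curve with cyclic Mordell--Weil group, and we show that the heights grow too fast for this.
\end{itemize}
We also do not use the classification of post-critically finite maps \cite{LMY}. The only numerical facts we quote are four entries of Cremona's tables.

The methods have classical sources. The descent map is that of Cassels, as developed in \cite{FPS,PS}. Bounding its image by units and class groups goes back to \cite{BK,Sch}; see also \cite{BPT}. The integration argument is due to Chabauty and Coleman \cite{Col}. Comparing heights along two maps to one elliptic curve is the idea of Dem'janenko and Manin \cite[\S5.2]{Se}.

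\section{Preliminaries}

\subsection{A normal form}

Conjugate over $\Q$ so that the cycle is $\infty\to0\to1\to\infty$ with $\infty$ critical. Then $\phi$ has a double zero at $\infty$ and a pole at $1$, and $\phi(0)=1$. Hence
\[
\phi(x)=\frac{r}{(x-1)(x-r)},\qquad r\in\Q^\times .
\]
The fibres over $0,\infty,1$ are $\{\infty\}$, $\{1,r\}$, $\{0,1+r\}$. The two preimages of $z\in\Q^\times$ have sum $1+r$. They are rational exactly when
\[
\Delta(z)=(r-1)^2+4r/z
\]
is a square.

Throughout, put $B=x^2-x+1$ and $A=x^3-2x^2+x-1$. The fixed points are the roots of $x^3-(1+r)x^2+rx-r$. So a rational fixed point $x$ and its other preimage $x^*=1+r-x$ satisfy
\begin{equation}\label{fix}
x\ne0,1,\qquad r=\frac{x^2(x-1)}{B},\qquad r-1=\frac AB,\qquad x^*=\frac{(x-1)^2}{B}.
\end{equation}

If $\{x,x'\}$ is a $2$-cycle, subtracting the equations $x'(x-1)(x-r)=r$ and $x(x'-1)(x'-r)=r$ gives $xx'=r$, and then $x+x'=r+2$. The cycle is therefore $\{1+t,\,1-1/t\}$, where
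\begin{equation}\label{two}
r=t-1/t,\qquad t\ne0,\pm1 .
\end{equation}
Conversely these points form a $2$-cycle when $t$ is rational, that is, when $r^2+4$ is a square. Their non-periodic preimages are $t$ and $-1/t$, whose roles are symmetric, and
\begin{equation}\label{Q}
t^2\Delta(t)=Q(t):=(t^2-t+1)^2+4(t-1).
\end{equation}

\subsection{Four elliptic curves}\label{ell}

From \cite{Cr} we use three curves of rank $0$, written with the square completed. The last column lists the $X$-coordinates of their affine rational points.
\[
\begin{array}{lll}
\text{11a3}: & Y^2=4X^3-4X^2+1, & X=0,\ 1;\\
\text{17a4}: & Y^2=4X^3+9X^2+4X, & X=0,\ -1;\\
\text{19a3}: & Y^2=4X^3+4X^2+4X+1,\quad & X=0.
\end{array}
\]
(For 17a4, put $x=X+1$ in $y^2+xy+y=x^3-x^2-x$.) We also use that on 53a1,
\[
E:\ y^2+xy+y=x^3-x^2,
\]
the group $E(\Q)$ is infinite cyclic with generator $(0,0)$.

\subsection{A descent lemma}

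Let $h,k\in\Z[x]$, with $h$ monic of degree $g+1\ge3$ and $\deg k\le2g+1$, and suppose that $f=h^2+4k$ is separable. Let $C$ be the smooth projective curve $y^2=f(x)$ and $J$ its Jacobian. The two points of $C$ at infinity are rational. Putting $y=2Y+h$ gives a model
\[
\CC:\ Y^2+hY=k .
\]
It is a double cover of $\PP^1_\Z$, \'etale except where $f=0$. Its fibre at $2$ is singular exactly above the common zeros of $h$ and $h'^2k+k'^2$ modulo $2$.

Write $L=\Q[x]/(f)=\Q[\theta]$, and let $\OO$ be its maximal order. On rational divisors of degree $0$ avoiding $y=0$ and infinity, the rule $\sum n_PP\mapsto\prod(x(P)-\theta)^{n_P}$ induces a homomorphism
\[
\delta:J(\Q)\to L^\times/\Q^\times L^{\times2}.
\]
By \cite[Propositions 2 and 5]{FPS} and \cite[\S11]{PS}, its kernel is $2J(\Q)$ provided that
\begin{itemize}
\item[($*$)] $f$ has a rational root, or $f$ is a product of two conjugate cubics over a quadratic field.
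\end{itemize}
Call a unit of $\OO$ \emph{allowed} if it has norm $1$ and lies in $\Z_{(2)}[\theta]^\times L^{\times2}$. Let $U$ be the group of allowed units modulo $\pm\OO^{\times2}$. Let $J^0\subseteq J(\Q)$ consist of the classes that extend to line bundles on $\CC$.

\begin{lemma}\label{desc}
Suppose that $(*)$ holds, that $[\OO:\Z[\theta]]$ is a power of $2$, and that every ideal of $\OO$ is principal. Then $\CC$ is regular outside its fibre at $2$, and
\[
|J(\Q)/2J(\Q)|\le [J(\Q):J^0]\cdot|U| .
\]
If the fibre at $2$ is smooth, then $J^0=J(\Q)$. If moreover $U=1$, then $C(\Q)$ injects into $\CC(\F_2)$.
\end{lemma}

\begin{proof}
Over $\Z[1/2]$, the Cartier divisor $y=0$ is $\operatorname{Spec}\OO[1/2]$, which is regular. So $\CC$ is regular along it, and elsewhere $\CC$ is smooth over $\Z[1/2]$.

Let $D\in J^0$ and let $p$ be a prime. The fibre at $p$ has finitely many points with $f=0$ or $x=\infty$. A line bundle on a projective scheme is trivial near any finite set, so $D$ is represented by a divisor whose closure misses those points. For every $P$ in its support, $x(P)$ is integral and $f(x(P))$ is a unit at all places above $p$. Thus $\delta(D)$ has a representative $a_p\in\Z_{(p)}[\theta]^\times$. Its norm is the square $(\prod y(P)^{n_P})^2$.

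Since $a_2\in a_p\Q^\times L^{\times2}$ for each odd $p$, there is an odd integer $n$ such that $na_2$ has even valuation everywhere. Hence $na_2=\varepsilon b^2$ with $\varepsilon\in\OO^\times$ and $b\in L^\times$. The unit $\varepsilon$ is allowed and represents $\delta(D)$. So $|\delta(J^0)|\le|U|$, which gives the inequality.

If the fibre at $2$ is smooth, then $\CC$ is regular and $J^0=J(\Q)$. If also $U=1$, the finitely generated group $J(\Q)$ is finite of odd order. It therefore injects under reduction modulo $2$, and so does $C(\Q)$.
\end{proof}

\section{Sufficiency of nine exclusions}

\begin{prop}\label{nine}
Let $r\ne0,\pm1$. None of the following configurations occurs among the rational points. For {\rm N3H2} we assume Conjecture~\ref{c2}; the other cases are unconditional.
\begin{center}\upshape
\begin{tabular}{|c|l|}\hline
N3E1 & two fixed points\\
N3E2 & a preimage of $1+r$\\
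N3E3 & a preimage of $r$ together with a $2$-cycle\\ \hline
N3M1 & a preimage of a preimage of $r$\\
N3M2 & a preimage of $r$ together with a fixed point\\
N3M3 & a fixed point together with a $2$-cycle\\ \hline
N3H1 & a fixed point $x$ and a preimage of $x^*$\\
N3H2 & a $2$-cycle and a preimage of a preimage of $t$\\
N3H3 & a $2$-cycle and preimages of both $t$ and $-1/t$\\ \hline
\end{tabular}
\end{center}
\end{prop}

The proposition is proved in Section~\ref{non}. We first deduce from it that every preperiodicity graph appears in Table~\ref{graphs}. By Conjecture~\ref{c1}, the graph consists of the iterated rational preimages of the critical cycle, of the rational fixed points, and of the $2$-cycle if it is rational.

Let $r=\pm1$. Then $r^2+4=5$, and the fixed point cubics $x^3-2x^2+x-1$ and $x^3-x+1$ have no rational root. The critical cycle has one non-periodic preimage: it is $2$ when $r=1$, with $\Delta(2)=2$, and $-1$ when $r=-1$, with $\Delta(-1)=8$. The graph is R3P0.

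Let $r\ne\pm1$. The graph contains R3P1. By N3E2, a larger graph contains a fixed point, a preimage of $r$, or a $2$-cycle. These three cases exclude one another by N3E3, N3M2 and N3M3. The first gives R3P2, by N3E1 and N3H1; note that N3H1 also rules out $x^*=x$. The second gives R3P3, by N3M1 and because $\Delta(r)>0$. The third gives R3P4 or R3P5, by N3H3 and N3H2 and because $Q$ has no rational root.

It remains to realize the six graphs and to prove the proposition.

\section{The graphs and their curves}

\subsection{Realizable graphs}

We check the last column of Table~\ref{graphs}, using the case division above. The value $r=1$ has been treated. For $r=-2$, neither $r^2+4=8$ nor $\Delta(r)=13$ is a square, and $x^3+x^2-2x+2$ has no rational root. For $r=-1/6$ the point $1/2$ is fixed. For $r=5/2$ we have $\phi(3)=r$. For $r=3/2$ take $t=2$; then $Q(2)=13$ and $Q(-1/2)<0$. For $r=5/6$ take $t=3/2$; then $Q(t)=(9/4)^2$.

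\subsection{Nonrealizable graphs}\label{non}

\subsubsection{N3E1, N3E2 and N3E3}

Each of these contradicts one line of the list in Section~\ref{ell}.

If $x$ is a rational fixed point, the other two have sum $x^*$ and product $r/x$. With $X=x/(1-x)\ne0$, their discriminant is $(x^*)^2(4X^3+4X^2+4X+1)$. This is not a square.

With $X=r/(1+r)\ne0,1$, we have $\Delta(1+r)=(1+r)^2(4X^3-4X^2+1)$. This is not a square.

If $\phi(1+u)=r$, then $r-1=u-1/u$. If \eqref{two} also holds, put $X=tu$. Then $(t-u)(1+1/X)=1$, so $X\ne0,-1$. But $(t+u)^2(X+1)^2=4X^3+9X^2+4X$.

\subsubsection{N3M1}

If $\phi(x)=r$, then $x\ne0,1,\infty$ and $r=x-1/(x-1)$. So $x^2(x-1)^2\Delta(x)=f=h^2+4k$, where
\[
h=x^3-2x^2,\qquad k=x(x-1)(x^2-x-1),\qquad f=x\bigl(x(x-2)^4+4(x-1)^4\bigr).
\]
The fibre at $2$ is smooth. We have $L=\Q\times\Q(\pi)$ and $\theta=(0,-\pi^2)$, where $\pi$ is a root of the Eisenstein polynomial
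\[
m(T)=T(T^2+2)^2+2(T^2+1)^2 .
\]
As $m'=T^4+4(T^2+T+1)^2$, there is one real root. Factoring $m'$ over $\Q(i)$ gives $\operatorname{disc}m=56^2+36^2=2^4\cdot277$. Thus $\OO=\Z\times\Z[\pi]$. The index of $\Z[\theta]$ is a power of $2$, because the two factors of $f$ have resultant $4$, and $\pi=-2(\pi^2+1)^2/(\pi^2+2)^2$ with $\pi^2+2$ of norm $4$. The Minkowski bound is less than $5$, the only prime above $2$ is $(\pi)$, and $m$ has no root modulo $3$. So the class number is $1$.

The second coordinate of an allowed unit reduces to an even polynomial in $\Z[\pi]/2=\F_2[\pi]/(\pi^5)$. Now $1+\pi$ and $1+\pi+\pi^2$ are units, since $m(-1)=-1$ and $m(\zeta_3)=-\zeta_3^2$. Neither is even, and their product reduces to $1+\pi^3$. As the unit rank is $2$, these three units represent all the nontrivial classes modulo $\pm$ squares. So an allowed unit is $\pm(1,\pm1)$ times a square, and the norm condition gives $U=1$.

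Since $k(0)=k(1)=0$, every point of $\CC(\F_2)$ is the reduction of a rational point with $x\in\{0,1,\infty\}$. By Lemma~\ref{desc} there are no other rational points.

\subsubsection{N3M2}

For a fixed point $x$, \eqref{fix} gives $B^2\Delta(r)=f=A^2+4B^2$. Take $h=A$ and $k=B^2$; the fibre at $2$ is smooth. We have $f=G\bar G$, where, with $\rho=1+2i$,
\[
G=A-2iB=x^2(x-1)-\rho B=(x+i)(x-2i)(x-2-i)+3 .
\]
This cubic is irreducible modulo $1+i$ and modulo $\bar\rho$. Its discriminant $-3\rho(1+6i)$ is squarefree in $\Z[i]$. So $L$ is a field and $\OO=\Z[i][\theta]$, of discriminant $-2^6\cdot1665$. Since $A$ and $B$ have resultant $1$, we have $2i=A(\theta)/B(\theta)\in\Z[\theta]$, and the index is a power of $2$. The Minkowski bound is less than $11$, so only the primes above $\rho$ and $3$ matter. By the two displayed expressions for $G$, they are generated by $\theta$, $\theta-1$, $\theta+i$ and $\theta-2-i$. So the class number is $1$.

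Put $e=1+i$. Then $\OO/2=\F_8[e]$ with $e^2=0$, and $\theta$ generates $\F_8$. The homomorphism $a+be\mapsto b/a$, from $(\OO/2)^\times$ to the additive group $\F_8$, kills squares and allowed units. The elements $i$, $\theta-i$, $\theta-1-i$ are units, since $G(i)=-1$ and $G(1+i)=-i$. Their images
\[
1,\qquad 1/(\theta+1),\qquad 1/\theta
\]
are independent over $\F_2$, because $\theta$ has degree $3$. As $\OO^\times/\OO^{\times2}$ has order $8$, we get $U=1$.

Both $h$ and $k$ are odd at $0$ and $1$, so $\CC(\F_2)$ consists of the two points at infinity. By Lemma~\ref{desc}, so does $C(\Q)$.

\subsubsection{N3M3}

For a fixed point $x$, \eqref{fix} gives
\[
B^2(r^2+4)=f=(x^3-x^2)^2+4B^2=(x^2-2x+2)(x^4+3x^2-2x+2).
\]
Take $h=x^3-x^2$ and $k=B^2$; condition $(*)$ holds over $\Q(i)$. We show that every rational point has $x\in\{0,1,\infty\}$.

\medskip\noindent\emph{The rank is at most $1$.}
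Here $\OO=\Z[i]\times\Z[i][\beta]$ and $\theta=(1+i,\beta)$, where $\beta(\beta+i)=i-1$. Indeed, this quadratic equation has discriminant $-5+4i$, of norm $41$. The index is a power of $2$, because the two factors of $f$ have resultant $32$, and $i=(\beta^2+1)/(1-\beta)$ with $1-\beta$ of norm $4$. The quartic field has Minkowski bound less than $4$, and its primes above $2$ are $(\beta)$ and $(\beta+i)$. So its class number is $1$.

With $e=1+i$ as before, $\OO/2\cong\F_2[e]^3$ and $\theta\mapsto(e,e,1)$. An allowed unit therefore reduces to $(1,1,1)$ or $(i,i,1)$. This excludes $(i,1)$, $(1,i)$ and $(i,i)$. As $\OO^\times/\OO^{\times2}$ has order $8$, we get $|U|\le2$.

The fibre at $2$ has one singular point, $(x,Y)=(0,1)$. The equation of $\CC$ is
\[
(Y-B)(Y+B)=x^2\cdot(1-x)Y,
\]
and at this point $Y-B$, $Y+B$, $x$ are regular parameters of $\Z[x,Y]$, while $(1-x)Y$ is a unit. So $\CC$ has an ordinary double point, whose local divisor class group has order at most $2$ \cite[\S24]{Li}. Hence $[J(\Q):J^0]\le2$, and Lemma~\ref{desc} gives $|J(\Q)/2J(\Q)|\le4$. The quadratic factor of $f$ gives a rational point of order $2$ on $J$, so the rank is at most $1$.

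\medskip\noindent\emph{A differential that kills $J(\Q)$.}
A regular differential $\omega$ over $\Q_2$ defines a homomorphism $J(\Q_2)\to\Q_2$, $[P'-P]\mapsto\int_P^{P'}\omega$. It is linear in $\omega$, and on an open disc in $C$ it is computed by termwise integration \cite[\S\S3, 7]{St}.

View $r=x^2(x-1)/B$ and $t=(r+y/B)/2$ as functions on $C$. Then $r=t-1/t$, and $y=Bw$ with $w=t+1/t$. Inverting the formula for $r$ gives $x=1+r-r^2+\cdots\in\Z[[r]]$. Hence the region $|x-1|_2<1$ of $C$ is the disc $|t-1|_2<1$. It contains both points $(1,\pm2)$, at $t=\pm1$. On this disc
\[
\frac{dx}y=\frac1B\frac{dx}{dr}\frac{dt}t=(1-3r+\cdots)\frac{dt}t,\qquad
\frac{x\,dx}y=(1-2r+\cdots)\frac{dt}t,
\]
with both series in $\Z[[r]]$. For even $n$, the symmetry $t\mapsto-t$ gives $\int_{-1}^1r^n\,dt/t=0$. For $n=2j+1$ the integral is $\int_{-2}^2(w^2-4)^j\,dw$, which equals $4$ if $j=0$ and lies in $4^{j+1}\Z_2$ in general. So, from $(1,-2)$ to $(1,2)$,
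\[
\int\frac{dx}y\equiv-12,\qquad \int\frac{x\,dx}y\equiv-8\pmod{16}.
\]
The class $[(1,2)-(1,-2)]$ therefore has infinite order, and it is killed by
\[
\omega=(x-\xi)\,dx/y\qquad\text{for some }\xi\in2\Z_2^\times .
\]
By the rank bound, $\omega$ kills $J(\Q)$.

\medskip\noindent\emph{The rational points.}
Let $P$ be an affine rational point, with $x=a/b$ in lowest terms. Since the two factors of $f$ have resultant $32$, the odd part of
\[
M=(a-b)^2+b^2=2\bigl((b-a/2)^2+(a/2)^2\bigr)
\]
is a square, and so is $1$ modulo $8$. If $b$ is odd, then $r\in\Z_2$, so $t$ is a $2$-adic unit and $8\mid r$. In each case below we choose a disc $|v|_2<1$ in $C$, with rational centre $v=0$. After applying the hyperelliptic involution if necessary, $P$ lies in that disc and $v(P)\in4\Z_2$.
\begin{itemize}
\item If $a$ and $b$ are odd, take $v=t-1$. The involution sends $t$ to $-1/t\equiv-t\pmod4$.
\item If $a$ is even, then $8\mid r$ gives $4\mid a$, and $M/2\equiv1\pmod 8$ gives $8\mid a$. Take $v=x/2$ and $y=2\sqrt{B^2+4v^4(2v-1)^2}$.
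\item If $b$ is even, then $M\equiv1\pmod8$ gives $4\mid b$. Take $v=1/x$ and $y=x^3\sqrt{(1-v)^2+4v^2(1-v+v^2)^2}$.
\end{itemize}
Both square roots lie in $1+v\Z[[v]]$, since $\sqrt{1+4z}\in\Z[[z]]$. As $\xi\in2\Z_2^\times$, in all three cases $\omega=c\,(1+\sum_{n\ge1}c_nv^n)\,dv$ with $c\ne0$ and $c_n\in\Z_2$. Integrating from the centre to $P$ gives
\[
0=v\Bigl(1+\sum_{n\ge1}\frac{c_nv^n}{n+1}\Bigr).
\]
The bracket is a unit when $4\mid v$. Hence $P$ is the centre, and $x\in\{0,1,\infty\}$.

\subsubsection{N3H1}

For a fixed point $x$, \eqref{fix} gives $(x-1)^2B^2\Delta(x^*)=f=hq$, where
\[
h=(x-1)(x^3-2x^2+3x-1),\qquad q=x^4+x^3+x^2+1=h+4xB .
\]
Take $k=xBh$. Modulo $2$, the polynomial $h=(x+1)(x^3+x+1)$ is separable and prime to $xB$, so the fibre at $2$ is smooth.

Write $\theta=(1,\alpha,\beta)$. The cubic and quartic factors have discriminants $-23$ and $257$, so $\OO=\Z\times\Z[\alpha]\times\Z[\beta]$. The resultants of pairs of factors are $1$, $4$, $4^3$ up to sign, so the index is a power of $2$. The field $\Q(\alpha)$ has one real place and Minkowski bound less than $2$. The field $\Q(\beta)$ is totally complex, its Minkowski bound is less than $3$, and its prime of norm $2$ is $(\beta+1)$. Both class numbers are $1$.

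Represent an element of $U$ by an allowed unit $(1,\varepsilon_1,\varepsilon_2)$. Since $q\equiv h\pmod4$, there are ring homomorphisms from $\Z[\beta]$ to $\Z/4$ and to $\Z[\alpha]/4$, sending $\beta$ to $1$ and to $\alpha$. Up to squares, they send $\varepsilon_2$ to $1$ and to $\varepsilon_1$. The first shows that $-\varepsilon_2$ is not a square. If $\varepsilon_2$ is a square, the second shows that $\varepsilon_1$ is a square modulo $4$. It is also positive at the real place, having norm $1$. Adjoining $\sqrt{\varepsilon_1}$ to $\Q(\alpha)$ then gives an everywhere unramified extension, so $\varepsilon_1$ is a square. Thus $\varepsilon_2$ embeds $U$ as a proper subgroup of $\Z[\beta]^\times/\Z[\beta]^{\times2}$, which has order $4$. By Lemma~\ref{desc}, $|J(\Q)/2J(\Q)|\le2$.

Let $W$ be the sum of the four points of $C$ with $h=0$, and put $T=[W-2\infty_+-2\infty_-]$. Then $2T=0$. The reduction of $T$ modulo $2$ is nonzero: the four points still have distinct $x$-coordinates, whereas every effective divisor equivalent to $2\infty_++2\infty_-$ is a sum of two fibres of $x$. It follows that $J(\Q)$ is finite and that $T$ is its only element of order $2$. The kernel of reduction is a $2$-group not containing $T$, so it is trivial.

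Hence $C(\Q)$ injects into $\CC(\F_2)$. Since $k(0)=k(1)=0$, we conclude as for N3M1 that $x\in\{0,1,\infty\}$.

\subsubsection{N3H2}

Suppose $\phi^2(x)=t$. Put $u=-1/t$, $v=1-x$ and $V=v(v+r-1)$, so that $r=u-1/u$ and $\phi(x)=r/V$. The equation $\phi(r/V)=t$ becomes
\[
(1+u)V^2-(1+r)V+r=0 .
\]
Multiplied by $u^2$, this is \eqref{g6}. Conjecture~\ref{c2} gives $u\in\{0,\pm1\}$, contrary to \eqref{two}.

\subsubsection{N3H3}

By \eqref{Q}, we must show that $Q(t)$ and $Q(-1/t)$ are both squares only if $t=\pm1$.

The line $y=(t-1)x$ meets $E$ at the generator $R=(0,0)$ and at the two points where
\begin{equation}\label{line}
x^2-(t^2-t+1)x-(t-1)=0 .
\end{equation}
The discriminant of \eqref{line} is $Q(t)$. So $Q(t)$ is a square exactly when $t$ is one of $t_1,t_2,\dots$, where $t_n-1$ is the slope of the line through $R$, $nR$ and $-(n+1)R$. Here $t_1=1$ and $t_2=-1$.

Let $n\ge2$. Negation on $E$ is $y\mapsto-y-x-1$, so $t_{n-1}+t_n=1-1/x(nR)$. For $t=t_n$, the roots of \eqref{line} are $x(nR)$ and $x((n+1)R)$. Substituting $1/x=1-t-T$ shows that $t_{n-1}$ and $t_{n+1}$ are the two roots of
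\[
S(T)=(t-1)T^2+(t^2-3t+1)T-(t^2-t+1).
\]
Write $t_n=a_n/b_n$ in lowest terms. The outer coefficients of $b_n^2S\in\Z[T]$ are coprime, so Gauss's lemma gives
\begin{equation}\label{gauss}
b_n^2S(T)=\pm(b_{n-1}T-a_{n-1})(b_{n+1}T-a_{n+1}).
\end{equation}
Let $\zeta$ be a complex root of $3T^2-2T+3$, and measure the height of $t_n$ by
\[
H_n=3|b_n\zeta-a_n|^2=3a_n^2-2a_nb_n+3b_n^2 .
\]
The sequence begins $4,8,27,131,712$. Since $3S(\zeta)=(3t^2-7t+1)\zeta-3t^2$, evaluating \eqref{gauss} at $\zeta$ gives
\[
H_{n-1}H_{n+1}-H_n^2=b_n^4\,P(t_n),\qquad P(t)=3t^4-16t^3+31t^2-2t-8 .
\]
The right side is positive. Indeed, $Q$ is convex and negative at $\pm2/3$, so $|t_n|>2/3$. Moreover $P(\pm2/3)>0$, and $P'(t)=12t(t-2)^2+14t-2$ has the sign of $t$ for $|t|\ge2/3$.

The ratios $H_{n+1}/H_n$ therefore increase strictly, starting from $H_2/H_1=2$. So $H_n>2H_m$ whenever $n>m$, except when $(n,m)=(2,1)$.

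Now suppose $t_nt_m=-1$. Then $n\ne m$, say $n>m$, and
\[
H_n=3a_m^2+2a_mb_m+3b_m^2=2H_m-3(a_m-b_m)^2\le2H_m .
\]
Hence $(n,m)=(2,1)$ and $t=\pm1$. This completes the proof of Proposition~\ref{nine}, and of Theorem~\ref{main}.\qed

\end{document}
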